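\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp integral inequality for Bessel functions]{A sharp integral inequality for Bessel functions and the shape of Ball's integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the sharp form of Ball's integral inequality for Bessel functions of every positive real order, and thereby prove a conjecture of Oleszkiewicz and Pe{\l}czy\'nski. The inequality comes from a majorization of the squared Bessel function by a Gaussian, which also yields R\'enyi entropy comparisons. For the sinc function we show in addition that Ball's integral has exactly one critical point and exactly one inflection point as a function of the exponent, as conjectured by Borwein, Borwein and Leonard.
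\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following inequality for the normalized Bessel function $j_\nu(r)=\Gamma(\nu+1)(2/r)^\nu J_\nu(r)$. For $\frac12\le\nu\le1$, its second assertion was conjectured in \cite{OP}.

\begin{thm}\label{thm: main}
Let $\nu>0$, $K_\nu=\max\{8^\nu\Gamma(\nu+1),(4\nu+4)^\nu\}$ and $g_\nu(r)=\exp(-r^2/K_\nu^{1/\nu})$. For every $y\in[0,1]$,
\begin{align}\label{eq: majorization}
\int_0^\infty \big(j_\nu^2(r)-y^2\big)_+\,r^{2\nu-1}dr\le\int_0^\infty \big(g_\nu^2(r)-y^2\big)_+\,r^{2\nu-1}dr .
\end{align}
Moreover, for every $p\in(2,\infty)$,
\begin{align}\label{eq: main}
\Phi_\nu(p)\coloneqq\frac{2p^\nu}{\Gamma(\nu)}\int_0^\infty|j_\nu(r)|^p\,r^{2\nu-1}dr<K_\nu .
\end{align}
\end{thm}

The two numbers defining $K_\nu$ are $\Phi_\nu(2)$ and $\lim_{p\to\infty}\Phi_\nu(p)$, so the constant is best possible. Since $j_{1/2}(r)=\sin r/r$, the case $\nu=\frac12$ of \eqref{eq: main} is the integral inequality behind Ball's cube slicing theorem \cite{Ball}. The case $\nu=1$ was proved by Oleszkiewicz and Pe{\l}czy\'nski \cite{OP} in order to slice the polydisc. They conjectured that, among orders $\nu\ge\frac12$, the inequality $\Phi_\nu(p)<\Phi_\nu(2)$ holds for all $p>2$ exactly when $\nu\le1$. See also \cite{KOS}, which gives asymptotic expansions in $p$. The orders $\nu=\frac32,2,\frac52,\dots$ were treated by Brzezinski \cite{Brz}. For the functions $j_{1/2}$ and $j_1$, other powers of $r$ are considered in \cite{CKT,CST}, and majorization statements appear in \cite{MR}. To our knowledge, \eqref{eq: main} was previously known only when $2\nu$ is an integer.

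The function $\Phi_\nu$ need not be monotone, and its shape has been in question even for $\nu=\frac12$. Borwein, Borwein and Leonard \cite{BBL} conjectured that
\[
I(p)\coloneqq\sqrt p\int_0^\infty\Big|\frac{\sin r}{r}\Big|^pdr=\frac{\sqrt\pi}{2}\,\Phi_{1/2}(p)
\]
increases beyond a global minimum near $3.36$, and is concave beyond an inflection point near $4.469$. High precision computations of $I$ are reported in \cite{BB}. The corresponding integral without absolute values is known to increase along the integers $p\ge3$, by the work of Bartha, Fodor and Gonz\'alez Merino on diagonal sections of the cube \cite{BFG}. We prove that $I$ has the conjectured shape, and determine its behavior on the whole of its domain.

\begin{thm}\label{thm: sinc}
There exist $2<p_0<p_1<\infty$ such that $I'<0$ on $(1,p_0)$ and $I'>0$ on $(p_0,\infty)$, while $I''>0$ on $(1,p_1)$ and $I''<0$ on $(p_1,\infty)$.
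\end{thm}

The comparison of distribution functions was brought to this subject by Nazarov and Podkorytov \cite{NP}, who showed that those of $|\sin r/r|$ and a Gaussian cross once. For Theorem \ref{thm: main} we do not count crossings. The integrated inequality \eqref{eq: majorization} is immediate above the height of the first side lobe. Below that height it follows from an integration by parts against the energy of Bessel's equation, which is explicit in $\nu$. For Theorem \ref{thm: sinc} we use a comparison with two crossings, as was done for log-concave sequences in \cite{MP}, but we apply it to the Abel transform of the distribution function. The only numerical inputs are a few zeros of Bessel functions and values of elementary functions.

The paper is arranged as follows. Section \ref{sec: applications} fixes notation and collects consequences of Theorem \ref{thm: main}, including the conjecture of \cite{OP}. Section \ref{sec: proof} proves Theorem \ref{thm: main} for $\nu\ge\frac12$, and Section \ref{sec: extensions} covers $0<\nu<\frac12$. Theorem \ref{thm: sinc} is proved in Section \ref{sec: sinc}. Two classical facts on majorization and sign changes are recorded in Appendix \ref{sec: appendix}.

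\section{Applications}\label{sec: applications}

\subsection{Definitions}
When $\nu$ is fixed we write $j=j_\nu$, $g=g_\nu$ and $d\mu=2\nu r^{2\nu-1}dr$ on $(0,\infty)$, so that
\[
\Phi_\nu(p)=\frac{p^\nu}{\Gamma(\nu+1)}\int|j|^pd\mu .
\]
We denote the first positive zero of $J_\nu$ by $z_\nu$, Euler's constant by $\gamma$, and $\Gamma'/\Gamma$ by $\psi$. Recall that for $s>0$,
\begin{align}\label{eq: trigamma}
\frac1s+\frac1{2s^2}<\psi'(s)<\frac1s+\frac1{s^2}.
\end{align}

The following facts can be found in \cite{Watson}. The positive critical points of $j$ are the positive zeros of $J_{\nu+1}$. By Poisson's integral, $j$ is the characteristic function of a symmetric density with variance $1/(2\nu+2)$. Together with the product formula for $j$, this gives
\begin{align}\label{eq: main lobe}
1-\frac{r^2}{4\nu+4}\le j(r)<e^{-r^2/(4\nu+4)}\le g(r),\qquad 0<r\le z_\nu ,
\end{align}
and $\sup_{r\ge z_\nu}|j(r)|<1$. We have $\int_0^\infty J_\nu^2(r)\,dr/r=1/(2\nu)$, and the first positive zero of $J_\nu'$ exceeds $\sqrt{\nu(\nu+2)}$. The zero $z_\nu$ exceeds $\nu$ and increases with $\nu$, and
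\[
z_0>2.4,\qquad z_1>3.83,\qquad z_{3/2}>4.49,\qquad z_2>5.13 .
\]
We use two further results. Elbert \cite{Elbert} proved that $\nu\mapsto z_\nu$ is concave on $[0,\infty)$. In particular the positive concave function $z_\nu-\nu$ is non-decreasing. Chambers \cite{Chambers} proved that $z_\nu<\sqrt{\nu+1}\,(\sqrt{\nu+2}+1)$.

\subsection{The conjecture of Oleszkiewicz and Pe{\l}czy\'nski}

\begin{lem}\label{lem: endpoints}
We have $\Phi_\nu(2)=8^\nu\Gamma(\nu+1)$ and $\Phi_\nu(\infty)\coloneqq\lim_{p\to\infty}\Phi_\nu(p)=(4\nu+4)^\nu$. The ratio
\[
\kappa(\nu)\coloneqq\frac{\Phi_\nu(2)}{\Phi_\nu(\infty)}=\frac{2^\nu\Gamma(\nu+1)}{(\nu+1)^\nu}
\]
exceeds $1$ on $(0,1)$, equals $1$ at $\nu=1$, and is strictly decreasing on $[1,\infty)$.
\end{lem}

\begin{proof}
The value at $2$ follows from $\int_0^\infty J_\nu^2\,dr/r=1/(2\nu)$. As $p\to\infty$, the contribution of $[z_\nu,\infty)$ is exponentially small. On $(0,z_\nu)$ we substitute $r=s/\sqrt p$ and use \eqref{eq: main lobe} and dominated convergence. Finally $\log\kappa$ vanishes at $0$ and $1$, and $(\log\kappa)''=\psi'(\nu+1)-\frac1{\nu+1}-\frac1{(\nu+1)^2}<0$ by \eqref{eq: trigamma}.
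\end{proof}

\begin{cor}
Let $\nu>0$. The inequality $\Phi_\nu(p)<\Phi_\nu(2)$ holds for all $p>2$ if and only if $\nu\le1$.
\end{cor}

\begin{proof}
If $\nu\le1$, then $K_\nu=\Phi_\nu(2)$ and \eqref{eq: main} applies. If $\nu>1$, then $\Phi_\nu(\infty)>\Phi_\nu(2)$.
\end{proof}

\subsection{R\'enyi entropy comparisons}
For a probability density $f$ with respect to $\mu$, put $H_\alpha(f)=\frac1{1-\alpha}\log\int f^\alpha d\mu$ and $H_\infty(f)=-\log\|f\|_\infty$.

\begin{cor}
Let $0<\nu\le1$ and $f=j^2/\int j^2d\mu$. For every $\alpha\in(0,1)\cup(1,\infty)$,
\[
H_\alpha(f)\ge H_\infty(f)+\nu\,\frac{\log\alpha}{\alpha-1}.
\]
\end{cor}

\begin{proof}
Here $\int j^2d\mu=\int g^2d\mu$. By \eqref{eq: majorization} and Lemma \ref{lem: powers}, $H_\alpha(f)$ is at least the entropy of $g^2/\int g^2d\mu$, which equals the right hand side.
\end{proof}

\subsection{Products of Bessel functions}
When $2\nu$ is an integer, the next statement is the estimate used in \cite{Ball,OP,Brz} for sections of products of Euclidean balls.

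\begin{cor}
If $\nu>0$, $\sum_{k=1}^na_k^2=1$ and $0<a_k\le1/\sqrt2$, then
\[
\int\prod_{k=1}^n|j(a_kr)|\,d\mu(r)\le\Gamma(\nu+1)K_\nu .
\]
No smaller constant works for all $n$.
\end{cor}

\begin{proof}
H\"older's inequality with exponents $a_k^{-2}\geq 2$ bounds the integral by $\Gamma(\nu+1)\prod_k\Phi_\nu(a_k^{-2})^{a_k^2}$. For equal coefficients the integral is $\Gamma(\nu+1)\Phi_\nu(n)$, and we take $n=2$ or let $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

We begin with reductions that are valid for every $\nu>0$. Put
\[
a=\nu+\tfrac12,\qquad\lambda=\nu^2-\tfrac14=a(a-1),\qquad C=2^\nu\Gamma(\nu+1)\sqrt{2/\pi},
\]
and $U(r)=\sqrt{\pi r/2}\,J_\nu(r)$. Then $j=Cr^{-a}U$, and
\[
U''+qU=0\ \text{ with }\ q=1-\frac\lambda{r^2},\qquad\int_0^\infty\frac{U^2}{r^2}\,dr=\frac\pi{4\nu}.
\]
The energy $E\coloneqq U'^2+qU^2$ tends to $1$ at infinity. The following is the classical monotonicity argument of Sonin.

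\begin{lem}\label{lem: energy}
If $\nu\ge\frac12$, then $E\le1$ and $U^2\le(\nu+2)/2$. If $\nu<\frac12$, then $E\ge1$ and $U^2\le1$. In both cases $|j|\le Cz_{\nu+1}^{-a}$ on $[z_\nu,\infty)$.
\end{lem}

\begin{proof}
The bounds on $E$ follow from $E'=2\lambda U^2/r^3$. If $\nu<\frac12$, then $q\ge1$ and $(E/q)'=-q'U'^2/q^2\ge0$, so $U^2\le E/q\le1$. If $\nu\ge\frac12$, then every positive zero of $U'$ lies beyond the first positive zero of $J_\nu'$. At such a point $q\ge2/(\nu+2)$, and hence $U^2=E/q\le(\nu+2)/2$.

The maximum of $|j|$ on $[z_\nu,\infty)$ is attained at a critical point $r\ge z_{\nu+1}$ of $j$, so it suffices to show that $U^2\le1$ there. We have seen this for $\nu<\frac12$. For $\nu\ge\frac12$ we use $U'=aU/r$, which gives $1\ge E=(1+a/r^2)U^2$.
\end{proof}

Fix $y\in(0,1)$, and define $\rho>0$ and $x>0$ by
\begin{align}\label{eq: level}
y^2=C^2\rho^{-2a}=e^{-x}.
\end{align}
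If $y\ge\sup_{r\ge z_\nu}|j|$, then \eqref{eq: majorization} holds strictly by \eqref{eq: main lobe}. This has two consequences. First, once \eqref{eq: majorization} is known for all $y$, Lemma \ref{lem: powers} gives $\int|j|^pd\mu<\int g^pd\mu=\Gamma(\nu+1)K_\nu p^{-\nu}$, which is \eqref{eq: main}. Second, by Lemma \ref{lem: energy}, we may assume from now on that
\[
\rho>z_{\nu+1}.
\]
Define
\[
L=\frac{\int\min(j^2,y^2)\,d\mu}{\int j^2\,d\mu},\qquad
Q_\nu(x)=\frac{\int\min(g^2,y^2)\,d\mu}{\int g^2\,d\mu}=\frac1{\Gamma(\nu+1)}\int_x^\infty s^\nu e^{-s}ds .
\]
Since $\int j^2d\mu=\min(1,\kappa(\nu))\int g^2d\mu$, inequality \eqref{eq: majorization} reads
\begin{align}\label{eq: goal}
\min(1,\kappa(\nu))\,(1-L)\le1-Q_\nu(x).
\end{align}
We will prove $Q_\nu(x)\le L$ for $\nu\le3$, and $\kappa(\nu)\le1-Q_\nu(x)$ for $\nu\ge3$. Either inequality implies \eqref{eq: goal}.

In terms of $U$,
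\begin{align}\label{eq: L}
L=\frac{4\nu}\pi\int_0^\infty\min\big(U^2,(r/\rho)^{2a}\big)\frac{dr}{r^2}.
\end{align}
We bound this by means of the weight
\[
\phi(r)=r^{-2}\min\big(1,(r/\rho)^{2a}\big),\qquad\int_0^\infty\phi\,dr=\frac a{\nu\rho}.
\]
We write $\phi''$ for its second derivative away from $\rho$.

\begin{lem}\label{lem: parts}
Let $b=0$ if $\nu\ge\frac12$, and $b=z_\nu$ if $\nu<\frac12$. Then
\[
\int_b^\infty U^2\big(2q\phi+\tfrac12\phi''\big)\,dr\ge\int_b^\infty E\phi\,dr .
\]
\end{lem}

\begin{proof}
We have $2qU^2+\frac12(U^2)''=E$. Multiply by $\phi$ and integrate by parts twice. The boundary terms vanish at infinity and at a positive zero of $U$. When $\nu\ge\frac12$ they also vanish at $0$, where they are $O(r^{4\nu-1})$. Thus the left hand side exceeds the right by $\frac12U^2(\rho)(\phi'(\rho-)-\phi'(\rho+))=aU^2(\rho)/\rho^3\ge0$.
\end{proof}

\begin{prop}\label{prop: tail}
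For $\nu\ge\frac12$,
\[
L\ge\frac{2a\eta}{\pi\rho},\qquad\text{where}\quad\eta=1-\frac{\pi\lambda a}{8\nu^2\rho}-\frac{\nu(\nu+2)}{2\rho^2}.
\]
\end{prop}

\begin{proof}
Since $qU^2\le U^2$ and $qU^2\le E\le1$, we have $\min(U^2,s)\ge qU^2\min(1,s)$ for all $s\ge0$. By \eqref{eq: L} and Lemma \ref{lem: parts},
\begin{align}\label{eq: three terms}
\frac{\pi}{2\nu}L\ge\int_0^\infty2qU^2\phi\ge\frac a{\nu\rho}-\int_0^\infty(1-E)\phi-\frac12\int_0^\infty U^2(\phi'')_+ .
\end{align}
Let $\Lambda(r)=\int_0^r\phi$. For $r\le\rho$ we have $\Lambda(r)/r\le1/(2\nu\rho^2)$, and for $r\ge\rho$ we have $\Lambda(r)/r=\frac1r(\frac a{\nu\rho}-\frac1r)$. As $a^2\ge2\nu$, both are at most $a^2/(2\nu\rho)^2$. Therefore
\[
\int_0^\infty(1-E)\phi=\int_0^\infty E'\Lambda=2\lambda\int_0^\infty\frac{U^2}{r^2}\,\frac\Lambda r\le\frac{\pi\lambda a^2}{8\nu^3\rho^2}.
\]
The integral of $(\phi'')_+$ is at most $(2\nu-1)/\rho^3$ over $(0,\rho)$, and equals $2/\rho^3$ over $(\rho,\infty)$. By Lemma \ref{lem: energy}, the last term subtracted in \eqref{eq: three terms} is at most $(\nu+2)a/(2\rho^3)$. The claim follows.
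\end{proof}

On the Gaussian side, suppose that $c$ satisfies
\begin{align}\label{eq: c}
\int_0^\infty(x+s)^\nu e^{-s}ds\le(x+c)^\nu .
\end{align}
Then \eqref{eq: level} gives
\begin{align}\label{eq: Q bound}
Q_\nu(x)\le\frac{e^{-x}(x+c)^\nu}{\Gamma(\nu+1)}=\frac{2}{\pi\rho}\,\Gamma(\nu+1)\Big(\frac{4(x+c)}{\rho^2}\Big)^\nu .
\end{align}
By Proposition \ref{prop: tail}, for $\nu\ge\frac12$ the inequality $Q_\nu(x)\le L$ follows from
\begin{align}\label{eq: sufficient}
\Gamma(\nu+1)\Big(\frac{4(x+c)}{\rho^2}\Big)^\nu\le a\eta .
\end{align}
It remains to locate $x$.

\begin{lem}\label{lem: x}
Let $\nu\ge1$. Then $\rho>\nu+4$ and $x>3.89$. Moreover,
\[
x+\tfrac54\le1.2\rho\ \text{ if }\nu\le3,\qquad x\ge6.33\ \text{ if }\nu\ge3,\qquad x\ge0.6\nu+4.6\ \text{ if }\nu\ge4 .
\]
\end{lem}

\begin{proof}
We have $z_{\nu+1}-(\nu+1)\ge z_2-2>3$, so $\rho>\nu+4$. Hence $x$ exceeds
\[
x_0(\nu)\coloneqq(2\nu+1)\log(\nu+4)-2\nu\log2-2\log\Gamma(\nu+1)+\log\tfrac\pi2 .
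\]
By \eqref{eq: trigamma}, $x_0''=\frac2{\nu+4}+\frac7{(\nu+4)^2}-2\psi'(\nu+1)<0$. Since $x_0'\to2-2\log2$ at infinity, it follows that $x_0'>0.6$ everywhere. The lower bounds now follow from
\[
x_0(1)=3.8936\ldots,\qquad x_0(3)=6.3305\ldots,\qquad x_0(4)=7.265\ldots
\]
Next, $x_0'(1)=2\log\frac52+\frac35-2(1-\gamma)<1.6$. For $1\le\nu\le3$, concavity gives
\[
x_0(\nu)+\tfrac54\le3.55+1.6\nu\le1.2(\nu+4).
\]
This is the upper bound at $\rho=\nu+4$. It persists for larger $\rho$, because $\partial x/\partial\rho=2a/\rho\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} for $\nu\ge\frac12$]
\emph{The case $\frac12\le\nu\le1$.} Here $\rho>4.4$, and \eqref{eq: c} holds with $c=1$ by Jensen's inequality. For fixed $\rho$ we have $\partial x/\partial\nu=2\log(\rho/2)-2\psi(\nu+1)>0$. Comparing with $\nu=1$,
\[
x+1\le3\log\rho+1-\log\tfrac8\pi\le\rho^2/4 ,
\]
where the last step holds for all $\rho\geq4.4$. Put $\delta=\nu-\frac12\in[0,\frac12]$. The left hand side of \eqref{eq: sufficient} is at most $\Gamma(\nu+1)$, which by convexity is at most $0.89+0.23\delta$. On the other hand $\lambda a/\nu^2\le4\delta$ and $\nu(\nu+2)\le3$, so
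\[
a\eta\ge(1+\delta)(0.92-0.36\delta)\ge0.92+0.38\delta .
\]
This proves \eqref{eq: sufficient}.

\emph{The case $1\le\nu\le3$.} With $w=x+1>4.89$,
\[
\int_0^\infty(x+s)^3e^{-s}ds=w^3+3w+2\le\big(w+\tfrac14\big)^3 ,
\]
so \eqref{eq: c} holds with $c=\frac54$ by H\"older's inequality. By Lemma \ref{lem: x}, the left hand side of \eqref{eq: sufficient} is at most
\[
F(\nu)\coloneqq\Gamma(\nu+1)\Big(\frac{4.8}{\nu+4}\Big)^\nu .
\]
On $[1,3]$ we have $(\log F)''>\frac1{\nu+1}-\frac1{\nu+4}-\frac4{(\nu+4)^2}>0$, so $F$ is convex. As $F(1)=0.96$ and $F(3)<1.94$, we get $F(\nu)\le(\nu+1)/2$. On the other hand,
\[
\eta\ge1-\frac{\pi a}{8(\nu+4)}-\frac{\nu(\nu+2)}{2(\nu+4)^2}.
\]
The right hand side decreases in $\nu$. It exceeds $0.72$ at $\nu=2$, and $0.65$ at $\nu=3$. Thus $\eta>\frac23$ on $[1,2]$ and $\eta>\frac35$ on $[2,3]$. In both ranges $\eta\ge\frac{\nu+1}{2\nu+1}$, that is, $a\eta\ge(\nu+1)/2$. Again \eqref{eq: sufficient} holds.

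\emph{The case $3\le\nu\le9$.} We show that $\kappa(\nu)\le1-Q_\nu(x)$. The tail $Q_\nu(x)$ increases in $\nu$ and decreases in $x$, and $Q_m(x)=e^{-x}\sum_{k=0}^mx^k/k!$ for integers $m$. By Lemmas \ref{lem: endpoints} and \ref{lem: x},
\begin{align*}
3\le\nu\le4:&\qquad1-Q_\nu(x)\ge1-Q_4(6.33)>0.756>\tfrac34=\kappa(3)\ge\kappa(\nu),\\
4\le\nu\le5:&\qquad1-Q_\nu(x)\ge1-Q_5(7)>0.69>\tfrac{384}{625}=\kappa(4)\ge\kappa(\nu).
\end{align*}
For $5\le\nu\le9$ we have $x\ge\nu+1$. The median of a gamma distribution is below its mean \cite{CR}, so $1-Q_\nu(x)\ge\frac12>\frac{40}{81}=\kappa(5)\ge\kappa(\nu)$.

\emph{The case $\nu\ge9$.} Put $n=\nu+1\ge10$ and $u=0.6n+4\le x$. Then
\[
1-Q_\nu(x)\ge e^{-u}\sum_{k\ge0}\frac{u^{n+k}}{\Gamma(n+k+1)}\ge\frac{1.6\,u^ne^{-u}}{\Gamma(n+1)}\ge\frac{4.8\,(0.6n)^ne^{-0.6n}}{\Gamma(n+1)},
\]
where we used $(1+\frac{20}{3n})^ne^{-4}\ge(\frac53)^{10}e^{-4}>3$. Also $\kappa(\nu)=2^{n-1}\Gamma(n+1)/n^n$, and Stirling's bound gives $\Gamma(n+1)^2\le2\pi ne^{1/(6n)}(n/e)^{2n}\le6.4\,n\,(n/e)^{2n}$. Hence
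\[
\frac{1-Q_\nu(x)}{\kappa(\nu)}\ge\frac{1.5}n\big(0.3\,e^{1.4}\big)^n\ge\frac{1.5}{n}\,(1.21)^n .
\]
The last expression is increasing for $n\ge10$, and exceeds $1$ at $n=10$.
\end{proof}

\section{Extensions}\label{sec: extensions}

We now pass below the range of the conjecture. For small $\nu$ the measure $\mu$ gives much weight to a neighborhood of the origin, so we estimate the main lobe separately.

\begin{proof}[Proof of Theorem \ref{thm: main} for $0<\nu<\frac12$]
We keep the notation of Section \ref{sec: proof}, and put $n=\nu+1$. Here $\int j^2d\mu=\int g^2d\mu=4^\nu\Gamma(n)^2$. By log-convexity, $\Gamma(n)^{1/\nu}\le\Gamma(\frac32)^2=\frac\pi4$. In view of \eqref{eq: Q bound} with $c=1$, the inequality $Q_\nu(x)\le L$ follows from
\begin{align}\label{eq: small goal}
\int\min(j^2/y^2,1)\,d\mu\ge\big(\pi(x+1)\big)^\nu .
\end{align}

We first bound the right hand side. By concavity of the zeros, $z_{\nu+1}\ge3.83+1.32\nu\ge3.6\sqrt n$. So we can write $\rho=3.6\sqrt n\,e^\ell$ with $\ell\ge0$, and then $x=x_*(\nu)+(2\nu+1)\ell$, where
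\[
x_*(\nu)=(2\nu+1)\log(3.6\sqrt{\nu+1})-2\nu\log2-2\log\Gamma(\nu+1)+\log\tfrac\pi2 .
\]
The function $x_*$ is concave by \eqref{eq: trigamma}, with $x_*(0)=1.7325\ldots$, $x_*'(0)=2.830\ldots$ and $x_*(\frac12)=2.96\ldots$ Hence $1.73\le x_*(\nu)\le2.77n-1$ on $[0,\frac12]$. As $2\nu+1\le\frac43n$, we obtain
\[
y\le0.422,\qquad\pi(x+1)\le\pi n\big(2.77+\tfrac43\ell\big)\le8.71\,n\,e^{\ell/2}\eqqcolon B .
\]

On the main lobe put $v=r^2/(4n)$, so that $d\mu=(4n)^\nu d(v^\nu)$. By \eqref{eq: main lobe}, the integrand in \eqref{eq: small goal} equals $1$ for $v\le1-y$, and is at least $(1-v)^2/y^2$ on $[1-y,1]$. The latter function is decreasing and has mean $\frac13$, and $\nu v^{\nu-1}$ is decreasing as well. By Chebyshev's integral inequality and the AM--GM inequality,
\[
\int_0^{z_\nu}\min(j^2/y^2,1)\,d\mu\ge(4n)^\nu\big(\tfrac23(1-y)^\nu+\tfrac13\big)\ge\big(4n(1-y)^{2/3}\big)^\nu\ge A^\nu,
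\]
where $A\coloneqq2.77n$.

For the side lobes, note that $q\le1+1/(4r^2)$. We have $\phi''\le2\phi/r^2$ on $(z_\nu,\rho)$, and $\phi''=6\phi/r^2$ on $(\rho,\infty)$. Since $z_\nu>2.4$ and $\rho>3.83$, it follows that $2q\phi+\frac12\phi''\le2.27\phi$ on $(z_\nu,\infty)$. Now $U^2\le1\le E$, so Lemma \ref{lem: parts} gives
\[
\int_{z_\nu}^\infty\min(j^2/y^2,1)\,d\mu\ge2\nu\rho^{2a}\int_{z_\nu}^\infty U^2\phi\,dr\ge0.88\,\nu\Big(\int_{z_\nu}^\rho r^{2\nu-1}dr+\rho^{2\nu}\Big).
\]
By Chambers' bound, $z_\nu\le R\coloneqq2.6\sqrt n$. Jensen's inequality gives $\int_R^\rho r^{2\nu-1}dr\ge(R\rho)^\nu\log(\rho/R)$, and $\rho^2\ge R\rho\ge B$. Thus the side lobes contribute at least
\[
0.88\,\nu B^\nu\big(1+\log\tfrac{3.6}{2.6}+\ell\big)\ge\nu B^\nu(1.16+0.88\,\ell).
\]
Finally, $B^\nu-A^\nu\le\nu B^\nu\log(B/A)\le\nu B^\nu(1.15+0.5\,\ell)$. The two contributions therefore add up to at least $B^\nu$, which proves \eqref{eq: small goal}.
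\end{proof}

\section{The Sinc Function}\label{sec: sinc}

Let $V(r)=-\log|\sin r/r|$ and $I_\infty=\lim_{p\to\infty}I(p)=\sqrt{3\pi/2}$. Away from the multiples of $\pi$,
\begin{align}\label{eq: riccati}
V''=\frac1{\sin^2r}-\frac1{r^2}=1+V'^2-\frac2rV' .
\end{align}
So for $k\ge1$ the function $V$ is strictly convex on $(k\pi,(k+1)\pi)$. Its minimum there is $t_k=\frac12\log(1+r_k^2)$, attained at the solution $r_k$ of $\tan r=r$. Since $r_1=4.49\ldots$ and $r_2=7.72\ldots$, we have
\begin{align}\label{eq: peaks}
t_1>1.52,\qquad2<t_2<2.07,\qquad\log(k\pi)\le t_k\le\log\big((k+\tfrac12)\pi\big).
\end{align}
We consider the Abel transform
\[
G(t)=\frac1{\sqrt\pi}\int_{\{r>0:\,V(r)<t\}}\frac{dr}{\sqrt{t-V(r)}},\qquad t>0 .
\]
By Tonelli's theorem, for $p>1$,
\begin{align}\label{eq: laplace}
I(p)=p\int_0^\infty e^{-pt}G(t)\,dt .
\end{align}

\begin{prop}\label{prop: G}
The function $G$ is non-increasing on $(0,t_1]$, and $G>1.38\,I_\infty$ on $(t_1,\infty)$.
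\end{prop}

\begin{proof}
On $[0,\pi)$ we have $V(r)=\sum_{k\ge1}\zeta(2k)r^{2k}/(k\pi^{2k})$. Thus $\sqrt V$ is the $\ell_2$ norm of a sequence of non-negative convex functions, and so it is convex. Its inverse $X:[0,\infty)\to[0,\pi)$ is concave. For $t\le t_1$,
\[
G(t)=\frac1{\sqrt\pi}\int_0^1\frac{X'(u\sqrt t)}{\sqrt{1-u^2}}\,du ,
\]
which proves the first assertion.

For the second we use, for $u>0$,
\[
\sqrt{\frac u{e^u-1}}\ge e^{-u/4-u^2/48}\ge1-\frac u4 ,
\]
where the first step is the inequality $\sinh v\le ve^{v^2/6}$. Consider an interval that $V$ maps monotonically onto $(t_*,\infty)$, and on which
\begin{align}\label{eq: slope}
\beta V'^2\le e^{2\sigma(V-t_*)}-1
\end{align}
for some $\beta,\sigma>0$. If $\tau=t-t_*>0$, this interval contributes to $G(t)$ at least
\begin{align}\label{eq: contribution}
\sqrt{\frac{\beta}{2\pi\sigma}}\int_0^\tau\frac{1-\sigma s/2}{\sqrt{s(\tau-s)}}\,ds=I_\infty\sqrt{\frac\beta{3\sigma}}\,\Big(1-\frac{\sigma\tau}4\Big).
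\end{align}
If $V'=0$ at the endpoint where $V=t_*$, then \eqref{eq: slope} follows from $\beta V''\le\sigma(1+\beta V'^2)$, by differentiating $\log(1+\beta V'^2)$ with respect to $V$. By \eqref{eq: riccati}, we may take
\begin{itemize}
\item $(\beta,\sigma)=(3,1)$ on $(0,\pi)$, where $V'\ge r/3$;
\item $(\beta,\sigma)=(1,1)$ on $(r_k,(k+1)\pi)$, where $V'\ge0$;
\item $(\beta,\sigma)=(1,\frac43)$ on $(k\pi,r_k)$, where $2|V'|/r\le(1+V'^2)/3$.
\end{itemize}
By \eqref{eq: contribution}, the main lobe contributes at least $I_\infty(1-t/4)$. For $t>t_k$, the $k$-th side lobe contributes at least $I_\infty(1.077-0.312\,(t-t_k))$. All contributions are non-negative, so we may keep any two of them.

For $t_1<t\le t_2$ we keep the main lobe and the first side lobe. By \eqref{eq: peaks},
\[
G(t)/I_\infty\ge2.077-\tfrac14(2.07)-0.312\,(0.55)>1.38 .
\]
For $t_k<t\le t_{k+1}$ with $k\ge2$ we keep the side lobes $k-1$ and $k$. Then
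\[
(t-t_k)+(t-t_{k-1})\le\log\frac{(k+3/2)^2}{k(k-1)}<2 ,
\]
so that $G(t)/I_\infty\ge2.154-0.624>1.38$.
\end{proof}

Thus $G$ crosses every level up to $1.38\,I_\infty$ at most twice. This limits the intersections of the graph of $I$ with a line.

\begin{lem}\label{lem: zeros}
Let $c\le1.38\,I_\infty$ and $d\in\mathbb R$. Counted with multiplicity, $I(p)-c-dp$ has at most three zeros in $(1,\infty)$, and at most two if $d\le0$.
\end{lem}

\begin{proof}
By \eqref{eq: laplace}, $(I(p)-c-dp)/p$ is the Laplace transform of the signed measure $m=-d\,\delta_0+(G(t)-c)\,dt$. By Proposition \ref{prop: G}, there is $s\in[0,t_1]$ such that $(t-s)(t-t_1)(G(t)-c)\ge0$ for all $t>0$, with strict inequality for $t>t_1$. So $t(t-s)(t-t_1)\,m$ is a non-zero positive measure. If $d\le0$, the same holds for $(t-s)(t-t_1)\,m$. Now apply Lemma \ref{lem: laguerre}.
\end{proof}

For $p$ near $1$ the tangent lines of $I$ have intercepts too large for Lemma \ref{lem: zeros}, and we argue directly.

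\begin{lem}\label{lem: convex}
We have $I''>0$ on $(1,2]$. Moreover $I'(2)<0$ and $I(2)-2I'(2)<1.38\,I_\infty$.
\end{lem}

\begin{proof}
Differentiation gives $I''(p)=p^{-3/2}\int_0^\infty h(pV)\,dr$, where $h(u)=(u^2-u-\frac14)e^{-u}$. The critical points of $h$ are $(3\pm\sqrt6)/2$. It follows that $h\ge-0.35$ on $[0,\infty)$, and that $h$ first increases and then decreases on $[2,\infty)$. Also $h\ge0$ on $[1.21,\infty)$, while $V>1.26$ on $[2.4,\infty)$. Hence
\[
\int_0^{2\pi}h(pV)\,dr\ge-0.35\cdot2.4=-0.84 .
\]
On $(2\pi,\infty)$ we have $V>2$. So for $1<p\le2$,
\[
h(pV)\ge\min\{h(V),h(2V)\}\ge\min\{1.75\,e^2,\,11.75\}\,e^{-2V}=11.75\,\frac{\sin^2r}{r^2}.
\]
Jensen's inequality on each lobe gives
\[
\int_{2\pi}^\infty\frac{\sin^2r}{r^2}\,dr\ge\frac\pi2\sum_{k\ge2}\frac1{(k+\frac12)^2\pi^2}=\frac2\pi\Big(\frac{\pi^2}8-\frac{10}9\Big)>0.078 .
\]
As $11.75\cdot0.078>0.84$, we conclude that $I''(p)>0$.

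For the second assertion we use
\[
\int_0^\infty\frac{\sin^2r}{r^2}\log|\sin r|\,dr=-\frac\pi2\log2,\qquad\int_0^\infty\frac{\sin^2r}{r^2}\log r\,dr=\frac\pi2(1-\gamma-\log2).
\]
The first follows from $\sum_{k\in\mathbb Z}(r+k\pi)^{-2}=\sin^{-2}r$. The second is the derivative at $s=0$ of $\int_0^\infty r^{s-2}\sin^2r\,dr=2^{-s}\Gamma(s)\sin(\pi s/2)/(1-s)$. They give $I'(2)=(\gamma-\frac34)I(2)<0$. Since $I(2)=\pi/\sqrt2$,
\[
I(2)-2I'(2)=\big(\tfrac52-2\gamma\big)\sqrt{\pi/3}\;I_\infty=(1.3769\ldots)\,I_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sinc}]
Let $c(p)=I(p)-pI'(p)$ be the intercept of the tangent line at $p$, and put $\Theta=1.38\,I_\infty$. We first claim that
\begin{align}\label{eq: inflection}
I''(p)=0\ \text{ and }\ c(p)\le\Theta\quad\Longrightarrow\quad I'(p)>0\ \text{ and }\ I'''(p)<0 .
\end{align}
Indeed, the difference between $I$ and its tangent line has a zero of order at least three at $p$. By Lemma \ref{lem: zeros}, the slope is positive, the order is exactly three, and there is no other zero. The difference tends to $-\infty$ at infinity, so it is negative to the right of $p$. Hence $I'''(p)<0$.

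A convex function with a finite limit at infinity is non-increasing, whereas $I(4)=2\pi/3<I_\infty$. So $I''$ has a first zero $p_1$, and $p_1>2$ by Lemma \ref{lem: convex}. Since $c'(p)=-pI''(p)$, we have $c(p_1)<c(2)<\Theta$. Thus $I'(p_1)>0$ and $I'''(p_1)<0$ by \eqref{eq: inflection}. As $I'$ is strictly increasing on $(1,p_1]$ and $I'(2)<0$, it has exactly one zero $p_0$ there, and $2<p_0<p_1$.

Suppose that $I'$ has a first zero $p_2>p_1$. Then $I(p_1)<I(p_2)$, and $I(p_2)<I(2)<\Theta$ by Theorem \ref{thm: main}. The function $I-I(p_2)$ has a double zero at $p_2$. It has another zero in $(1,p_1)$, because $I(p)\to\infty$ as $p\downarrow1$. This contradicts Lemma \ref{lem: zeros} with $d=0$. Hence $I'>0$ on $(p_0,\infty)$.

Consequently $c(p)<I(p)<\Theta$ for all $p>p_1$. If $I''$ had a first zero $p_3>p_1$, then $I''<0$ on $(p_1,p_3)$ would force $I'''(p_3)\ge0$, contrary to \eqref{eq: inflection}. So $I''<0$ on $(p_1,\infty)$.
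\end{proof}

\appendix
\section{Majorization and sign changes}\label{sec: appendix}

The first lemma is a form of the Hardy--Littlewood--P\'olya theorem, see \cite{MOA}.

\begin{lem}\label{lem: powers}
Let $u,v\ge0$ be integrable, and suppose that $\int(u-s)_+d\mu\le\int(v-s)_+d\mu$ for all $s>0$. If $\alpha>1$ and $v^\alpha$ is integrable, then $\int u^\alpha d\mu\le\int v^\alpha d\mu$, strictly if the hypothesis is strict on an interval. If $0<\alpha<1$ and $\int u\,d\mu=\int v\,d\mu$, then $\int u^\alpha d\mu\ge\int v^\alpha d\mu$.
\end{lem}

\begin{proof}
For $\alpha>1$ we have $u^\alpha=\alpha(\alpha-1)\int_0^\infty(u-s)_+s^{\alpha-2}ds$. For $\alpha<1$ we have $u^\alpha=\alpha(1-\alpha)\int_0^\infty\min(u,s)\,s^{\alpha-2}ds$, where $\min(u,s)=u-(u-s)_+$. Integrate with respect to $\mu$.
\end{proof}

The second is Laguerre's extension of Descartes' rule of signs, see \cite[Part V]{PS}.

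\begin{lem}\label{lem: laguerre}
Let $m$ be a signed measure on $[0,\infty)$ such that $F(p)=\int e^{-pt}dm(t)$ converges absolutely for $p>1$. If $\prod_{i=1}^n(t-s_i)\,m$ is a non-zero positive measure for some real $s_1,\dots,s_n$, then $F$ has at most $n$ zeros in $(1,\infty)$, counted with multiplicity.
\end{lem}

\begin{proof}
For $n=0$ we have $F>0$. In general, $-e^{-s_np}(e^{s_np}F)'$ is the Laplace transform of $(t-s_n)\,m$. The claim follows by induction and Rolle's theorem.
\end{proof}

\end{document}
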